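# Preexponential Factors for Quantum and Thermal Depinning of a String from a Linear Defect

Claude

*Autonomous unpublished manuscript*

**Abstract.** A massive string with $n$ transverse components escapes from a short-range linear defect under a small force $F$. The one-loop escape rate is found analytically, with a relative error that vanishes as $F\to0$. The tunneling prefactor is proportional to $F^{-(1+n/6)}$ for any shape of the well, that is, to $F^{-7/6}$ for a string on a plane. The activation prefactor contains a temperature-dependent exponent and a universal scaling function. All constants are reduced to quadratures, which are evaluated for a parabolic well. The first order transition between the two regimes is thereby located to within a vanishing fraction of its width.

## I. Introduction

Depinning from a linear defect is one of the few decay problems with many degrees of freedom whose instantons are known explicitly. Skvortsov [1] showed that at small force they are a disk and a strip in Euclidean space-time, and that the rate switches abruptly from one to the other as the temperature rises. Gorokhov and Blatter extended the sharp transition to strings with friction [2] and to manifolds of internal dimension up to six [3].

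Much less is known about the prefactors. In Ref. [1] they were estimated by counting states in phase space. Reference [3] showed that this estimate is too crude and corrected the high-temperature limit up to a constant, using a determinant found by Krämer and Kulić [4]. A similar limit is known for Hall dynamics [5]. The tunneling prefactor was left in Ref. [3] to a numerical calculation. To my knowledge it has not been obtained since, nor has the activation prefactor near the transition.

Both are calculated in the present paper. The problem differs from the decay between two nearly degenerate minima, where the prefactors are known [6–8], because the string is massless inside the instanton. The interior modes and the motion of the edge together produce fractional powers of the force.

Several ingredients are borrowed. Determinants are reduced to one-dimensional ones in the standard way [9]. A massless field in a bounded domain is known to give a universal logarithm [10], and Mikheeva and König [11] included such a term, with a Dirichlet condition, for a superfluid inside a bubble. Monin and Voloshin [12] studied the effect of massless string modes on a decay prefactor.

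## II. Model and Summary

The displacement $\mathbf u\in\mathbb R^n$ has the Euclidean action

$$
\int_0^\beta d\tau\int dx\Big[\tfrac12(\partial_\tau\mathbf u)^2+\tfrac12(\partial_x\mathbf u)^2+V_0(|\mathbf u|)-Fu_1\Big],\qquad \beta=\frac\hbar T. \tag{1}
$$

The mass density $\rho$ and the sound speed $c$ are set to unity. To restore them, replace $\hbar\to\hbar/\rho c$ and $T\to T/\rho^{1/2}c$, and divide the rate per unit length $\Gamma/L$ by $\rho c$.

The well $V_0(u)$ is smooth, even, and nondecreasing for $u>0$, with

$$V_0(0)=0,\qquad V_0''(0)=\omega^2>0,\qquad V_0(u)=E_0\ \text{ for } u\ge b.$$

Put $v=(2E_0)^{1/2}$. The small parameter of Ref. [1] is $\alpha=2F/v\omega$. The metastable state lies at $u_F=F/\omega^2+O(F^3)$.

The quantum instanton is a disk of radius $R\simeq2v/F$ and action $A$. The thermal instanton is a strip of half-width $\ell\simeq v/F$ and energy $\Delta$. The lengths $R$ and $\ell$ are defined exactly as the distances from the center at which $u=b$.

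There is one longitudinal fluctuation channel, with potential $U_\parallel=V_0''(u)$, and there are $n-1$ transverse ones, with $U_\perp=V_0'(u)/u$. Far from the instanton $U_a\to m_a^2=\omega^2+O(F^2)$. Each channel contributes

$$
\mathcal D_a=\ln\left|\frac{\det'(-\nabla^2+U_a)}{\det(-\nabla^2+m_a^2)}\right|-G(0)\int d\tau\,dx\,(U_a-m_a^2). \tag{2}
$$

The prime omits zero modes, and $G$ is the zero-temperature propagator of mass $\omega$. The subtraction means that $V_0$ is the normal-ordered potential, which removes the cutoff $\Lambda$. In particular, $E_0$ is the bare depth minus $(n\hbar\omega^2/4\pi)\ln(\Lambda/\omega)$. This coefficient is twice the one implied by Ref. [1].

The one-loop rates are [13,14]

$$
\frac{\Gamma_Q}{L}=\frac{A}{2\pi\hbar}\exp\Big(-\frac A\hbar-\frac12\sum_a\mathcal D_a\Big), \tag{3}
$$

$$
\frac{\Gamma_T}{L}=\frac{\Omega}{2\pi}\Big(\frac{\Delta}{2\pi T}\Big)^{1/2}\exp\Big(-\frac\Delta T-\frac12\sum_a\mathcal D_a\Big), \tag{4}
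$$

where $-\Omega^2$ is the negative eigenvalue of the strip. Equation (3) holds up to exponentially small corrections as long as $\omega(\beta-2R)$ is of order $1/\alpha$ or larger [1]. Equation (4) holds for $T>T_0=\hbar\Omega/2\pi$.

The small-force limits of these two expressions are as follows. They involve three constants $\lambda,\gamma_Q,\gamma_T$ that depend on the well and are given by Eqs. (22)–(24). Define

$$
\bar A=A-\frac{n\hbar\omega^2R^2}{8}+\frac{\hbar\lambda R}{2},\qquad
\bar\Delta=\Delta-\frac{n\hbar\omega^2\ell}{4\pi}+\frac{\hbar\lambda}{2\pi}. \tag{5}
$$

The classical quantities $A,R,\Delta,\ell$ are given to the required order in Eqs. (16)–(18).

**(i) Tunneling.**

$$
\boxed{\ \frac{\Gamma_Q}{L}=\frac{E_0}{\hbar}\,\frac{e^{-(nc_0+\gamma_Q)/2}}{\sqrt{2\pi}}\,(\omega R)^{1+n/6}\,e^{-\bar A/\hbar}\,[1+O(\alpha)]\ } \tag{6}
$$

with

$$
c_0=\tfrac56\ln2-\tfrac12\ln\pi-\tfrac5{12}-2\zeta'(-1). \tag{7}
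$$

**(ii) Activation.** Let $\theta=\hbar/2\pi T\ell$, and let $\mu=1.1997$ solve $\mu\tanh\mu=1$. For fixed $\theta$ with $0<\theta<1/\mu$, which corresponds to $T>T_0$,

$$
\boxed{\ \frac{\Gamma_T}{L}=\frac{\mu}{2\pi\ell}\Big(\frac{E_0}{2\pi\hbar}\Big)^{1/2}\Big(\frac{\hbar\omega}{2\pi T}\Big)^{2\theta}\frac{e^{-\gamma_T\theta}\,\Phi(\theta)}{\eta(i\pi\theta/2)^{\,n-1}}\,e^{-\bar\Delta/T}\,[1+O(\alpha\ln\alpha)]\ } \tag{8}
$$

Here $\eta$ is the Dedekind function and

$$
\Phi(\theta)=\Gamma(1-\theta)^2\,e^{1/6\theta}\prod_{j=1}^\infty\Big[1-\Big(\frac{j+\theta}{j-\theta}\Big)^2e^{-4j/\theta}\Big]^{-1}. \tag{9}
$$

At fixed $\theta$ the prefactor scales as $F^{1-2\theta}$. Temperatures that stay finite as $F\to0$ are covered by Eq. (33).

**(iii) Transition.** The leading exponents coincide at $\beta=3\pi\ell/2$, that is, at $\theta=3/4$, where both formulas apply. The activation prefactor there is proportional to $F^{-1/2}$. Equating (6) and (8), for $\alpha\to0$ and $(\hbar\omega^2/E_0)\ln\alpha\to0$, gives the transition temperature $T_*$:

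$$
\frac{\bar\Delta}{T_*}=\frac{\bar A}{\hbar}-\frac{n+3}{6}\ln\omega R-\frac12\ln\frac{E_0}{\hbar\omega^2}-\ln K+o(1), \tag{10}
$$

$$
K=\frac\pi\mu\Big(\frac83\Big)^{3/2}\frac{\eta(3\pi i/8)^{\,n-1}}{\Phi(3/4)}\exp\Big(\frac{3\gamma_T}4-\frac{nc_0+\gamma_Q}2\Big). \tag{11}
$$

The transition takes place over an interval in which $\bar\Delta/T$ changes by an amount of order one. Equation (10) therefore resolves it, whereas the leading-order $T_c$ of Ref. [1] is displaced by many widths.

## III. Quasiclassical Analysis

The exponents are needed up to terms that vanish with $F$. Both instantons point along the force and can be treated together through a coordinate $s$ that is zero at the edge:

- Strip: $s=|x|-\ell$, with $\varepsilon=1/\ell$ and $\chi=0$.
- Disk: $r=Re^{\varepsilon s}$, with $\varepsilon=1/R$ and $\chi=1$.

Inside, the solutions are exactly $b+F(\ell^2-x^2)/2$ and $b+F(R^2-r^2)/4$. Outside,

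$$
u''=e^{2\chi\varepsilon s}[V_0'(u)-F],\qquad u(0)=b,\quad u(\infty)=u_F. \tag{12}
$$

The slope $p=-u'(0)$ must match the interior one, so $F=(1+\chi)\varepsilon p$.

At $\varepsilon=0$ the solution is the flat edge $y(s)$, with $y'=-\sqrt{2V_0(y)}$ and $y\simeq y_\infty e^{-\omega s}$ at large $s$. The operator $-\partial_s^2+V_0''(y)$ with a Dirichlet condition at $s=0$ is invertible, because its only decaying solution $y'$ does not vanish there.

The implicit function theorem then gives an exterior solution that is smooth in $\varepsilon$ and $F$. For the disk it is applied in the variable $r-R$, where the curvature term is uniformly small. The difference $u-u_F$ and its derivatives with respect to the parameters decay exponentially. The matching condition fixes $F(\varepsilon)$.

Write $u=y+\varepsilon y_1+O(\varepsilon^2)$. Then $y_1''-V_0''(y)y_1=2\chi sy''-(1+\chi)v$. Multiplying by $y'$ and integrating from infinity gives

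$$
y'y_1'-y''y_1=\chi\Big(sy'^2+\int_s^\infty y'^2\,ds\Big)-(1+\chi)vy. \tag{13}
$$

The left side is $y'^2(y_1/y')'$, and $y_1(0)=0$, so $y_1$ is a quadrature.

Introduce

$$
S=\int_0^\infty y'^2ds,\qquad M=\int_0^\infty sy'^2ds,\qquad Y=\int_0^\infty y\,ds,
$$

and put $\sigma_1=S-bv$, $\sigma_2=S-2bv$. The integral of the left side of (13) is $2\int y'y_1'ds$. Hence

$$
I\equiv\int_0^\infty u'^2ds=S+\varepsilon[2\chi M-(1+\chi)vY]+O(\varepsilon^2). \tag{14}
$$

Multiplying (12) by $e^{-2\chi\varepsilon s}u'$ and integrating gives

$$
p^2=v^2-2Fb+\frac{F^2}{\omega^2}+2\chi\varepsilon\int_0^\infty e^{-2\varepsilon s}u'^2ds+O(F^4). \tag{15}
$$

For the strip, $\Delta=\int(\partial_xu)^2dx=2p^3/3F+2I$ and $\ell=p/F$. Therefore

$$
\begin{aligned}
\Delta&=\frac{2v^3}{3F}+2\sigma_1+F\Big(\frac v{\omega^2}+\frac{b^2}v-2Y\Big)+O(F^2),\\
\ell^2&=\frac{v^2}{F^2}-\frac{2b}F+\frac1{\omega^2}+O(F^2).
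\end{aligned} \tag{16}
$$

For the disk, the last integral in (15) equals $S-FY+O(F^2)$, and $2\varepsilon=F/p$. Iterating (15) and using $R=2p/F$, one finds

$$
R^2=\frac{4v^2}{F^2}+\frac{4\sigma_2}{vF}+\frac4{\omega^2}-\frac{4Y}v-\frac{2S\sigma_2}{v^4}+O(F). \tag{17}
$$

The virial theorem gives $A=\frac12\int(\nabla u)^2=\pi p^4/F^2+2\pi pI/F$, so that

$$
A=\frac{\pi v^4}{F^2}+\frac{4\pi v\sigma_1}{F}+\pi\Big(\frac{\sigma_2^2}{v^2}+\frac{2v^2}{\omega^2}-4vY+2M\Big)+O(F). \tag{18}
$$

The first terms of $A$ and $\Delta$ are those of Ref. [1].

## IV. Fluctuations

Fix a channel and drop its index. In both geometries the fluctuation equation outside the instanton is

$$
\varphi''=(k^2+W)\varphi,\qquad W=e^{2\chi\varepsilon s}U.
$$

For the strip, $k$ is a Matsubara frequency. For the disk, $k=|l|\varepsilon$, with $l$ the angular momentum. Inside, $U=0$ exactly.

Let $\varphi^0$ be the decaying solution for the step potential $W^0=m^2e^{2\chi\varepsilon s}$. Let $\varphi$ be the decaying solution for $W$, normalized by $\varphi/\varphi^0\to1$. The shape of the well enters through

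$$
h(k,\varepsilon)=\frac{k\varphi-\varphi'}{k\varphi^0-\varphi^{0\prime}}\bigg|_{s=0}=\det(1+G^0_k\,\delta W),\qquad \delta W=W-W^0. \tag{19}
$$

Here $G_k^0$ is the Green function of the step problem on $s>0$, with the condition $\varphi'=k\varphi$ at $s=0$. The second equality is the usual identity between Jost functions and Fredholm determinants. Below, $\kappa=(k^2+\omega^2)^{1/2}$, and $\kappa_m$ is the same with $m$ in place of $\omega$.

*Regularity.* The kernel $G_k^0$ is bounded by $e^{-\kappa_m|s-s'|}/\kappa_m$, and $\delta W$ decays exponentially together with its $\varepsilon$-derivatives. The Fredholm series can thus be differentiated term by term, and $h$ is smooth on $k\ge0$, $\varepsilon\ge0$. At large $k$ the series gives

$$
\ln h=\frac{t(\varepsilon)}{2\kappa}+O(k^{-3}),\qquad t(\varepsilon)=\int_0^\infty\delta W\,ds=t_0+\varepsilon t_1+\dots,
$$

with the same bound for the derivatives of the remainder.

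*Zeros.* At $k=\varepsilon=0$ the solutions are $\varphi_\parallel=-y'/\omega y_\infty$ and $\varphi_\perp=y/y_\infty$. Neither has a node when continued to $s<0$, so $h(k,0)>0$ for $k>0$. Since $\varphi$ depends on $k$ only through $k^2$,

$$
h_\perp(0,0)=\varphi_0,\qquad h_\parallel(k,0)=\varphi_0k/\omega+O(k^2),\qquad \varphi_0\equiv v/\omega y_\infty.
$$

For $\varepsilon>0$ the simple zero of $h_\parallel$ moves to a point $k_*$ fixed by the translation mode.

- For the disk, $du/dr\propto e^{\varepsilon s}$ inside, so $k_*=\varepsilon$ exactly.
- For the strip, $du/dx\propto x$ inside. Hence $\varphi'/\varphi=\varepsilon+O(k^2)$ at $s=0$, and $k_*=\varepsilon+O(\varepsilon^2)$.

We may therefore write

$$
h_\parallel=\frac{k-k_*}{\sqrt{(k-k_*)^2+\omega^2}}\,H_\parallel,\qquad h_\perp=H_\perp, \tag{20}
$$

where $H_a$ is smooth and positive, and $H_a(0,0)=\varphi_0$.

*Summation.* The function $w=\ln H-t/2\kappa$ and its derivatives are $O(k^{-2})$. The Euler–Maclaurin formula gives

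$$
\sum_{j\in\mathbb Z}w(|j|\delta,\varepsilon)=\frac2\delta\int_0^\infty\big[w+\varepsilon\,\partial_\varepsilon w\big]_{\varepsilon=0}\,dk+O(\delta+\varepsilon^2/\delta). \tag{21}
$$

No logarithm of the force can arise from this sum. All such logarithms come from the step potential and from the explicit factor in (20). This is why the exponents do not depend on the well.

The integrals in (21) lead to the constants

$$
\lambda_a=\Big(2-\frac\pi2\Big)\omega+2\int_0^\infty\Big[\ln h_a(k,0)-\frac{t_0}{2\kappa}\Big]dk, \tag{22}
$$

$$
\gamma_a=2\int_0^\infty\Big[\partial_\varepsilon\ln h_a\big|_{\varepsilon=0}-\frac{t_1}{2\kappa}+\delta_{a\parallel}\frac{\omega^2}{k\kappa^2}\Big]dk+\chi\int_0^\infty s\,[U_a(y)-\omega^2]\,ds. \tag{23}
$$

The constants of Sec. II are $\lambda=\sum_a\lambda_a$, together with $\gamma_T=\sum_a\gamma_a$ at $\chi=0$ and $\gamma_Q=\sum_a\gamma_a$ at $\chi=1$.

First order perturbation theory in (19) gives

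$$
\partial_\varepsilon\ln h\big|_{\varepsilon=0}=\int_0^\infty\Big\{[2\chi sU(y)+U'(y)y_1]\,G_k(s,s)-2\chi\omega^2s\,G_k^0(s,s)\Big\}ds. \tag{24}
$$

Here $G_k$ and $G_k^0$ are the Green functions for $W$ and $W^0$ at $\varepsilon=0$. Only the flat edge is therefore needed to evaluate the constants.

### A. High-temperature instanton

The frequencies are $k_j=|j|\delta$, with $\delta=2\pi/\beta$, so that $\theta=\varepsilon/\delta$.

For an even potential the one-dimensional determinant ratio is $D(k)=-\varphi\varphi'/\kappa_m$, taken at $x=0$ with $\varphi\simeq e^{-\kappa_mx}$ at infinity. Continuing the solution freely from the edge to the center gives the exact expression

$$
D(k)=e^{-2(\kappa_m-k)\ell}\,\frac{(\kappa_m+k)^2}{4\kappa_mk}\,h^2\,\big(1-\varrho^2e^{-4k\ell}\big),\qquad \varrho=\frac{k\varphi+\varphi'}{k\varphi-\varphi'}\bigg|_{s=0}. \tag{25}
$$

For $k\sim\varepsilon$ one has $\varrho_\perp^2\to1$ and $\varrho_\parallel\to(k+\varepsilon)/(k-\varepsilon)$. The positive zero of $D_\parallel$ is then $\Omega=\mu/\ell$, as in Ref. [1].

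The limit $k\to0$ of (25) gives the static factors, with relative error $O(\alpha)$:

$$
D_\perp(0)=\omega\ell\,\varphi_0^2\,e^{-2m\ell},\qquad \Big|\frac{dD_\parallel}{dk^2}\Big|_{k=0}=\frac{\ell\varphi_0^2}{3\omega}\,e^{-2m\ell}. \tag{26}
$$

The second of these replaces $D_\parallel(0)=0$ in the primed determinant.

With a cutoff $|j|\le N$, the subtraction in (2) is $(2t-2\ell m^2)(\beta/2\pi)\ln(2k_N/\omega)$. For $\omega\beta\gg1$, Poisson summation identifies $(\beta/2\pi)\ln(2k_N/\omega)$ with $\sum_j1/2\kappa_j$, up to exponentially small terms. I now sum the factors of (25) in turn.

*The exponential factor*, including the one in (26), combines with the $\ell$-dependent part of the subtraction. The sum of $\kappa_m$ may be replaced by an integral, while the sum of $k_j$ differs from its integral by $-\delta/6$. The result is

$$
-\frac{m^2\ell\beta}{2\pi}\Big(1+2\ln\frac\omega m\Big)-\frac{\ell\delta}3=-\frac{\omega^2\ell\beta}{2\pi}-\frac1{3\theta}+O(\alpha^2). \tag{27}
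$$

The dependence on $m$ drops out because the first term is stationary at $m=\omega$.

*The algebraic factor* is the product of $\kappa/k$ and $(\kappa+k)^2/4\kappa^2$. The first gives the product formula for $\sinh(\omega\beta/2)$. The second is summed by the Euler–Maclaurin formula, with $\int_0^\infty\ln[(\kappa+k)/2\kappa]\,dk=(1-\pi/2)\omega$. Together they yield

$$
\sum_{j\ne0}\ln\frac{(\kappa_j+k_j)^2}{4\kappa_jk_j}=\Big(2-\frac\pi2\Big)\frac{\omega\beta}\pi+\ln\frac4{\omega\beta}+O(\alpha). \tag{28}
$$

*The factor $H^2$* combines with the rest of the subtraction. By (21) it gives

$$
\frac{2\beta}\pi\int_0^\infty\Big[\ln H(k,0)-\frac{t_0}{2\kappa}\Big]dk+2\theta\gamma_a-2\ln\varphi_0+O(\alpha). \tag{29}
$$

The last constant removes $j=0$ and cancels against (26).

*The explicit factor in (20)* is present only in the longitudinal channel. Put $\xi=\omega\beta/2\pi$. By Stirling's formula it contributes

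$$
\begin{aligned}
-2\ln\prod_{j\ge1}\Big[1+\frac{\xi^2}{(j-\theta)^2}\Big]&=2\ln\frac{|\Gamma(1-\theta+i\xi)|^2}{\Gamma(1-\theta)^2}\\
&=2\ln\omega\beta-4\theta\ln\xi-\omega\beta-4\ln\Gamma(1-\theta)+O(\alpha).
\end{aligned} \tag{30}
$$

Replacing $k_*/\delta$ by $\theta$ here costs $O(\alpha\ln\alpha)$. Since $\int_0^\infty\ln(\kappa/k)\,dk=\pi\omega/2$, the term $-\omega\beta$ converts $\ln H$ in (29) into $\ln h$.

*The last factor* of (25) gives the convergent product in (9), or $\prod_j(1-e^{-4j/\theta})$ in a transverse channel. Collecting all terms, one obtains

$$
\mathcal D_\parallel=-\frac{\omega^2\ell\beta}{2\pi}+\frac{\lambda_\parallel\beta}\pi+2\theta\gamma_\parallel+\ln\frac{4\beta\ell}3-4\theta\ln\xi-2\ln\Phi(\theta), \tag{31}
$$

$$
\mathcal D_\perp=-\frac{\omega^2\ell\beta}{2\pi}+\frac{\lambda_\perp\beta}\pi+2\theta\gamma_\perp+2\ln\eta(i\pi\theta/2). \tag{32}
$$

In (32) I used $\eta(i/x)=\sqrt x\,\eta(ix)$. Inserting these expressions into (4), with $\Delta\simeq4E_0\ell/3$ in the Jacobian, gives Eq. (8).

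If $T$ is held fixed as $F\to0$, the last factor in (25) tends to one for all $j\neq0$. Equations (25) and (26) then give directly

$$
\frac{\Gamma_T}L=\frac{\mu}{2\pi\ell}\Big(\frac{2E_0\omega}{\pi T}\Big)^{1/2}\frac{(\omega\ell)^{(1-n)/2}}{\varphi_0^{\,n}}\exp\Big(-\frac\Delta T+n\ell X-\sum_aZ_a\Big)[1+O(\alpha)], \tag{33}
$$

where

$$
X=\lim_{N\to\infty}\Big[\sum_{|j|\le N}(\kappa_j-k_j)-\frac{\omega^2\beta}{2\pi}\ln\frac{2k_N}\omega\Big],
$$

$$
Z_a=\lim_{N\to\infty}\Big[\sum_{j=1}^N\ln\frac{(\kappa_j+k_j)^2h_a(k_j,0)^2}{4\kappa_jk_j}-\frac{t_0\beta}{2\pi}\ln\frac{2k_N}\omega\Big].
$$

In the classical limit $X\to\omega$ and $Z_a\to0$. For $n=1$ this reproduces the law $FT^{-1/2}e^{\omega\ell-\Delta/T}$ of Ref. [3] and supplies its coefficient.

### B. Quantum instanton

In partial waves, Eq. (2) becomes [9]

$$
\mathcal D=\lim_{N\to\infty}\Big[\sum_{|l|\le N}\ln|D_l|-\int_0^\infty r\,(U-m^2)\ln\frac{2N}{\omega r}\,dr\Big]. \tag{34}
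$$

The logarithm is the large-$N$ form of $\sum_{|l|\le N}I_l(\omega r)K_l(\omega r)$.

For $l\ge0$, $D_l$ is the Wronskian of the regular solution $\psi\simeq r^l$ and the decaying solution $\varphi\simeq K_l(mr)$, divided by its free value $(2/m)^l\,l!$. Evaluate it at $r=R$, put $z=mR$, and use $lK_l-zK_l'=zK_{l+1}$. This gives the exact factorization

$$
D_l=f_{l+1}(z)\,h(l\varepsilon,\varepsilon),\qquad f_\nu(z)=\frac{2(z/2)^\nu K_\nu(z)}{\Gamma(\nu)}. \tag{35}
$$

*The step potential.* Put $P=(\nu^2+z^2)^{1/2}$. The Debye expansion [15] gives, uniformly in $\nu$,

$$\ln f_\nu=B(\nu)-\ln\Gamma(\nu)+O(P^{-2}),$$

where

$$
B(\nu)=\frac12\ln\frac{2\pi}P-P+\nu\ln\frac{\nu+P}2-\frac1{8P}+\frac{5\nu^2}{24P^3}. \tag{36}
$$

The errors sum to $O(1/z)$. Since $B'''=O(P^{-2})$, the same accuracy holds for

$$\sum_{\nu=1}^NB=\int_0^NB\,d\nu+\tfrac12[B]_0^N+\tfrac1{12}[B']_0^N.$$

For $N\to\infty$ the three terms follow from

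$$
\begin{aligned}
\int_0^NB\,d\nu={}&\frac{N^2-N}2\ln N-\frac{3N^2}4+\frac N2(1+\ln2\pi)\\
&-\frac{z^2}4\Big(1+\ln\frac{2N}z\Big)-\frac{\pi z}4+\frac1{12}\ln\frac{2N}z-\frac5{24},
\end{aligned}
$$

$$
[B]_0^N=(N-\tfrac12)\ln N-N+\tfrac12\ln z+z+O(1/z),\qquad [B']_0^N=\ln\frac{2N}z+O(z^{-2}).
$$

The expansion of the Barnes function [15] reads

$$
\sum_{\nu=1}^N\ln\Gamma(\nu)=\Big(\frac{N^2}2-\frac1{12}\Big)\ln N-\frac{3N^2}4+\frac N2\ln2\pi+\zeta'(-1)+o(1).
$$

Subtracting, one finds

$$
\sum_{\nu=1}^N\ln f_\nu=-\frac{z^2}4\Big(1+\ln\frac{2N}z\Big)+\frac{2-\pi}4z+\frac{\ln z}{12}+\frac{\ln2}6-\frac5{24}-\zeta'(-1)+O(1/z). \tag{37}
$$

The sum over $l\in\mathbb Z$ is twice (37) minus $\ln f_1=\frac12\ln(\pi z/2)-z+O(1/z)$. The region $r<R$ of the integral in (34) adds $\frac12z^2[\ln(2N/\omega R)+\frac12]$.

The area term becomes $-\frac14z^2[1+2\ln(\omega/m)]$, which is again stationary at $m=\omega$. From here on we may thus set $z=\omega R$, and the step potential contributes

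$$
\mathcal D^0=-\frac{z^2}4+\Big(2-\frac\pi2\Big)z-\frac13\ln z+c_0+O(\alpha). \tag{38}
$$

*The transverse channel.* The region $r>R$ of the integral in (34) equals

$$
Rt\ln\frac{2N\varepsilon}\omega-\int_0^\infty s\,\delta W\,ds.
$$

Its first term is $t\sum_l1/2\kappa_l$, up to exponentially small corrections. Applying (21) with $\delta=\varepsilon$ gives

$$
\mathcal D_\perp=-\frac{z^2}4+\lambda_\perp R-\frac13\ln z+c_0+\gamma_\perp+O(\alpha). \tag{39}
$$

*The longitudinal channel.* By (20), $D_0<0$ and $D_{\pm1}=0$, while all other $D_l$ are positive. There are three changes relative to (39).

1. The explicit factors in (20), for $l\neq\pm1$, multiply in modulus to
$$\frac1{\sqrt{1+z^2}}\prod_{j\ge1}\frac{j^2}{j^2+z^2}=2\pi e^{-\pi z}[1+O(\alpha^2)].$$
The exponential converts $\ln H$ into $\ln h$, as it did for the strip.

2. The two terms $\ln H_\parallel(\varepsilon,\varepsilon)\simeq\ln\varphi_0$ must be removed from the sum (21).

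3. Each $h_\parallel(\varepsilon,\varepsilon)$ is replaced by $D_1'/f_2$, where $D_1'$ is the derivative of $D_1$ with respect to a constant added to the operator.

The Wronskian identity gives $D_1'=\frac m2\int r\psi\varphi\,dr$. Both solutions are proportional to the translation mode:

$$\psi=-\frac Rp\,\frac{du}{dr},\qquad \varphi=-\frac{\varphi(R)}p\,\frac{du}{dr}.$$

Also $\int r(du/dr)^2dr=A/\pi$, and $\varphi(R)/K_2(z)\to\varphi_0$. Hence

$$
\frac{D_1'}{f_2}=\frac{\varphi_0A}{2\pi E_0z}\,[1+O(\alpha)]. \tag{40}
$$

The constant $\varphi_0$ cancels, leaving

$$
\mathcal D_\parallel=-\frac{z^2}4+\lambda_\parallel R-\frac13\ln z+c_0+\gamma_\parallel+\ln2\pi+2\ln\frac A{2\pi E_0z}+O(\alpha). \tag{41}
$$

Substituting (39) and (41) into (3) gives Eq. (6).

The same determinants describe tunneling at a free end of the string. The instanton is then a half-disk of action $A/2$. Each $l\ge0$ occurs once, and there is one zero mode, with Jacobian $(A/4\pi\hbar)^{1/2}$. Thus $\Gamma_{\rm end}=(\Gamma_Q/2L)^{1/2}\prod_a|D_{0,a}|^{-1/4}$. Since $|h_\parallel(0,\varepsilon)|\simeq\varphi_0/z$,

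$$
\Gamma_{\rm end}=\Big(\frac{\Gamma_Q}{2L}\Big)^{1/2}z^{1/4}\Big[\varphi_0\Big(\frac{\pi z}2\Big)^{1/2}e^{-z}\Big]^{-n/4}[1+O(\alpha)]. \tag{42}
$$

The power of the force in this prefactor is $F^{-(18-n)/24}$.

### C. Parabolic well

The quadratures are elementary for $V_0=\min(\omega^2u^2/2,E_0)$. This well has a corner at $b=v/\omega$, so that $\delta W_\perp=0$ and $\delta W_\parallel=-g\,\delta(s)$. The remainder in $\ln h$ is now $O(k^{-2})$, which is all that (21) requires. One has $h_\perp=1$ and

$$
h_\parallel=1-\frac g{k+\kappa+\chi\varepsilon\omega^2/2\kappa^2}+O(\varepsilon^2),\qquad g=\omega+\Big(1+\frac\chi2\Big)\varepsilon+O(\varepsilon^2). \tag{43}
$$

The value of $g$ follows from the position of the zero $k_*$.

With $q=\omega/(k+\kappa)$, the integral in (22) is $\int[\ln(1-q)+\omega/2\kappa]\,dk=-\omega$. Equations (22) and (23) give

$$
\begin{aligned}
\lambda&=(2n-2-n\pi/2)\,\omega,\\
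\gamma_T&=2\int_0^1\Big[\frac{4q}{1-q^4}-\frac{1+q}{2(1-q)}\Big]dq=1,\\
\gamma_Q&=2\int_0^1\Big[\frac{4q}{1-q^4}-\frac{3(1+q)}{4(1-q)}+\frac{q^2}{(1+q^2)(1-q)}\Big]dq=\frac32-\frac\pi4-\frac{\ln2}2.
\end{aligned} \tag{44}
$$

The moments of the edge are $S=v^2/2\omega$, $M=v^2/4\omega^2$ and $Y=v/\omega^2$. Put $z_0=4/\alpha$. Equations (17) and (18) become

$$z^2=z_0^2-3z_0+\tfrac32+O(\alpha),\qquad A=\frac{\pi E_0}{2\omega^2}\,[(z_0-1)(z_0-3)+O(\alpha)].$$

For a string on a plane, Eq. (6) then takes the explicit form

$$
\frac{\Gamma_Q}L\simeq\frac{e^{\zeta'(-1)-\pi/4-17/48}}{2^{2/3}\pi^{1/4}}\,\frac{E_0}\hbar\,z_0^{7/6}\exp\Big[-\frac A\hbar+\frac{z_0^2+(2\pi-3)z_0}8\Big]. \tag{45}
$$

The numerical coefficient is about $0.128$.

## V. Conclusion

The one-loop depinning rate has been determined, including its constant factor, in the tunneling regime, in the activation regime, and across the transition. The estimate $E_0/\hbar$ for the tunneling prefactor [1] omits an exponential of $1/F$, the power $F^{-(1+n/6)}$, and the constant. The transition temperature acquires a logarithmic shift with the universal coefficient $(n+3)/6$.

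The exponents admit an independent check. Seen from inside, the edge imposes a Dirichlet condition on the transverse modes and the Robin condition $\partial_n\psi=\varepsilon\psi$ on the longitudinal one. The inverse square root of a massless determinant scales as the size of the domain raised to the constant term of its heat kernel expansion [10,16]. Zero modes change this power, but the change is cancelled here by their Jacobians.

The constant term is $1/6$ per component on a disk and zero on a strip, and the Robin condition adds $\frac1{2\pi}\oint\varepsilon$. This gives $1+n/6$ for the disk and $2\theta$ for the strip, in agreement with Eqs. (6) and (8).

The results have three limitations.

1. They concern the one-loop expressions (3) and (4). Near and below the transition, the two-loop term should be of order $\hbar\omega^2/E_0\alpha^2$, so the formulas are expected to describe the full rate for $(\hbar\omega^2/E_0)^{1/2}\ll\alpha\ll1$. By analogy with the thin-wall problem [6], I expect higher loops to change only the nonuniversal coefficients. This is not derived here.
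2. The well has finite range. Power-law tails, such as those of a columnar defect, need separate treatment.
3. As in Refs. [1,3], the decay is attributed to the disk and the strip. The limiting free boundary problem also has a family of wavy bands that interpolates between them [17], and these solutions are not analyzed here.
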